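\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{facts}[thm]{Facts}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Equivariant K-theory from equivariant cohomology]
{Equivariant K-theory from equivariant cohomology: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
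For a compact abelian Lie group $T$, Rosu described complex
$T$-equivariant $K$-theory by a sheaf glued from the equivariant
cohomology of fixed sets. We give a short proof of his theorem for all
finite $T$-$CW$ complexes. The Chern character is summed by a matrix
exponential and then used as a system of charts, so that one identity
gives both the existence of the sheaf and the isomorphism.
\end{abstract}

\maketitle

\section{Introduction}

Fix a compact abelian Lie group $T$, which may be disconnected, and a
finite $T$-$CW$ complex $X$, for instance a compact smooth
$T$-manifold~\cite{Il}. We write $K_T^*(X)$ for equivariant
$K$-theory~\cite{Seg} and $H_T^*(X)$ for Borel cohomology~\cite{AB}.
Both have complex coefficients, and $X$ is omitted when it is a point.

Our aim is to simplify the proof of a theorem of
Rosu~\cite[Theorem~3.6]{Ro} which expresses the first theory through the
second. For the trivial group the Chern character does this. For other
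groups, fixed sets have to be brought in. Let $\cC_T$ be the
complexification of $T$, and $\cO$ its sheaf of holomorphic functions.
Each point $\alpha\in\cC_T$ determines a fixed set $X^\alpha$, and
$H_T^*(X^\alpha)$ determines a sheaf near $\alpha$. These local sheaves
are glued into a sheaf $\cK_T^*(X)$ by maps $\phi_{\alpha\beta}$ defined
purely in cohomology. The theorem states that a twisted Chern character
$$CH_T: K_T^*(X)\otimes_{K_T^*}\Gamma\cO\longrightarrow\Gamma\cK_T^*(X)$$
is an isomorphism of multiplicative cohomology theories, where $\Gamma$
stands for global sections. We prove this, together with the existence
of the sheaf, in Theorem~\ref{main}.

The proof in~\cite{Ro} first builds the sheaf, then builds $CH_T$, and
finally compares global sections. We begin with the comparison and make
it locally. Near $\alpha$ we define a map $CH_\alpha$ from $K$-theory to
the cohomology of $X^\alpha$. It is an isomorphism essentially because
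$e^z-1$ and $z$ generate the same ideal of germs at $0$. We then check on
generators that
$$\phi_{\alpha\beta}=CH_\beta\circ CH_\alpha^{-1}.$$
This formula shows at once that the $\phi_{\alpha\beta}$ are invertible,
that they form a cocycle, and that the glued sheaf is $K$-theory. The
localization theorem and the separate cocycle verification drop out. So
do the K\"unneth reduction to circles and cyclic groups and the three
computations that follow it.\footnote{That reduction is also worth
avoiding because it is not always possible. The subgroup of
$\Z/2\times\Z/8$ generated by $(1,2)$ and its quotient are both cyclic of
order $4$, so it is not a product subgroup for any splitting into cyclic
factors.}

The other simplification concerns the convergence of the Chern character,
which~\cite{Ro} obtains from majorant estimates and flag bundles. By
Newton's identities the power sums of the Chern roots satisfy a linear
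recurrence, so the Chern character can be read off from the exponential
of a polynomial matrix.

Describing $K_T^*(X)$ by fixed point data spread over the group goes back
to Baum, Brylinski and MacPherson~\cite{BBM}, Block and
Getzler~\cite{BG}, and Duflo and Vergne~\cite{DV}. The gluing
construction is Grojnowski's~\cite{Gro}, and the sheaf and the map
treated here are Rosu's. Closest to our point of view is
Ganter~\cite[Sections~2--3]{Ga}. She identifies the stalks of $K$-theory
by restriction to fixed sets and change of groups, checking on orbits,
and we use the same two steps. She quotes the analytic Chern isomorphism
from Rosu, under the assumption that $H_T^*(X)$ is free, and
Spong~\cite[Section~2.4]{Sp} builds on her formulation. We prove that
isomorphism, with no such assumption. Working $T/H$-equivariantly on
$H$-fixed points is also basic in Greenlees~\cite{Gre}.

There are two related algebraic results. Freed, Hopkins and
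Teleman~\cite{FHT} compute the formal stalks for all compact Lie groups,
using the Atiyah--Segal completion theorem. Tomasini~\cite{To} gives an
algebraic version of Rosu's theorem by adelic descent. Neither tool is
needed here. On the other hand, since we verify the gluing by means of
$K$-theory, our argument does not replace Rosu's as a construction of
equivariant elliptic cohomology.

\section{A sheaf made of equivariant cohomology}

In this section we list the classical results that will be used and write
down the gluing data for $\cK_T^*(X)$. All constructions apply equally to
finite $T$-$CW$ pairs, which we usually leave out of the notation.

\medskip
\begin{center}{\sc 2.1. Definitions}\end{center}
\medskip

Let $\hat T$ be the character group of $T$, and put
$$\cC_T=\Hom(\hat T,\C^\times),\qquad \ft=\Hom(\hat T,\C).$$
The group $\cC_T$, written multiplicatively, is a finite disjoint union
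of copies of $(\C^\times)^{\dim T}$, with Lie algebra $\ft$. A character
$\lambda$ defines a function $\lambda$ on $\cC_T$ and a linear form
$d\lambda$ on $\ft$, and $\lambda(e^u)=e^{d\lambda(u)}$. In this way
$K_T^*=\C[\hat T]$ is the ring of regular functions on $\cC_T$, and
$H_T^*$ is the ring of polynomials on $\ft$, with $c_1(\lambda)=d\lambda$.

For a closed subgroup $L$, let $L^\perp$ be the group of characters
trivial on $L$. The subgroup $\cC_L\subseteq\cC_T$ and its Lie algebra
$\fl\subseteq\ft$ are cut out by the equations $\lambda=1$ and
$d\lambda=0$ respectively, for $\lambda\in L^\perp$. Since
$\hat L=\hat T/L^\perp$, we have
\begin{equation}\label{orbit}
\begin{aligned}
K_T^*(T/L)&=K_L^*=K_T^*/(\lambda-1:\lambda\in L^\perp),\\
H_T^*(T/L)&=H_L^*=H_T^*/(d\lambda:\lambda\in L^\perp).
\end{aligned}
\end{equation}
For $\alpha\in\cC_T$, let $H(\alpha)$ be the closed subgroup with
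$H(\alpha)^\perp=\{\lambda:\lambda(\alpha)=1\}$. Thus $\alpha\in\cC_L$ if
and only if $H(\alpha)\subseteq L$. Put $X^\alpha=X^{H(\alpha)}$.

\begin{facts}\label{facts}
We rely on the following standard material.
\begin{itemize}
\item[(a)] \emph{Induction on cells.} By the five lemma, a map of
equivariant cohomology theories is an isomorphism on $X$ if it is one on
each orbit of $X$. The same induction and~\eqref{orbit} show that
$K_T^*(X)$ and $H_T^*(X)$ are finitely generated modules over the
Noetherian rings $K_T^*$ and $H_T^*$.

\item[(b)] \emph{The formal Chern character.} The Chern
character~\cite{AH} of the Borel construction has components
$ch^j:K_T^*(X)\to H_T^j(X)$. They are natural in the space and the group,
they are compatible with suspensions and coboundaries, and their formal
sum is a ring map. On a vector bundle $ch^{2k+1}=0$ and $ch^{2k}=p_k/k!$.
Here $p_0$ is the rank, and $p_k$ is the $k$-th power sum written as a
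polynomial in the equivariant Chern classes $c_i$.

\item[(c)] \emph{Holomorphic functions.} At a point of a smooth affine
variety, the ring of holomorphic germs is Noetherian and is flat over the
ring of regular functions~\cite{Ser}. Also $H^q((\C^\times)^n,\cO)=0$ for
$q>0$~\cite[Chapter~0]{GH}.

\item[(d)] \emph{Commutative algebra}~\cite[Chapters~5 and~19]{Ei}. A
finitely generated module $M$ over a Noetherian local ring has
$\bigcap_N\fm^NM=0$ (Krull). A finitely generated module over a finite
product of complex Laurent polynomial rings, such as $K_T^*$, has a
finite resolution by finitely generated projectives (Hilbert).
\end{itemize}
\end{facts}

If a closed subgroup $H$ acts trivially on a complex $Y$, we say that a
$T$-equivariant class on $Y$ is \emph{inflated from $T/H$} when it is the
image of a $T/H$-equivariant class. The next lemma is well known.

\begin{lemma}\label{inflation}
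Let $h^*$ be $K$-theory or cohomology. If $H$ acts trivially on a finite
$T$-$CW$ complex $Y$, then
$h_{T/H}^*(Y)\otimes_{h_{T/H}^*}h_T^*\to h_T^*(Y)$ is an isomorphism.
\end{lemma}

\begin{proof}
A group algebra is free over that of a subgroup, and a symmetric algebra
is free over that of a subspace. So both sides are cohomology theories on
finite $T/H$-$CW$ complexes. On an orbit $T/L=(T/H)/(L/H)$, both are the
quotient of $h_T^*$ displayed in~\eqref{orbit}. Apply
Fact~\ref{facts}(a).
\end{proof}

\medskip
\begin{center}{\sc 2.2. Construction of} $\cK_T^*$\end{center}
\medskip

Fix a norm on $\ft$ and a finite set $\cA$ of closed subgroups that
includes the isotropy groups of $X$. For each $\alpha\in\cC_T$ choose
$r_\alpha>0$ so that on the ball $|u|<2r_\alpha$ the exponential is
injective and
\begin{equation}\label{small}
\alpha e^u\in\cC_L\iff\alpha\in\cC_L\text{ and }u\in\fl
\qquad(L\in\cA).
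\end{equation}
Every sufficiently small radius will do. Indeed, $L^\perp$ has finitely
many generators $\lambda$, and for small $w\in\C$ the equation
$\lambda(\alpha)e^w=1$ forces $\lambda(\alpha)=1$ and $w=0$. Let
$U_\alpha=\{\alpha e^u:|u|<r_\alpha\}$, with the holomorphic coordinate
$\log_\alpha(\alpha e^u)=u$.

\begin{defn}
For a finite $T$-$CW$ complex $Y$, let $\cH_\alpha(Y)$ be the sheaf
$$\cH_\alpha(Y)=H_T^*(Y)\otimes_{H_T^*}\cO$$
on $U_\alpha$, where a polynomial $p\in H_T^*$ acts on $\cO$ as
$p\circ\log_\alpha$.
\end{defn}

By flatness, $\cH_\alpha(-)$ and $K_T^*(-)\otimes_{K_T^*}\cO$ are
$\Z/2$-graded cohomology theories.

Suppose that $U_\alpha$ meets $U_\beta$, with $r_\beta\le r_\alpha$. On
the intersection, $v=\log_\alpha-\log_\beta$ satisfies $|v|<2r_\alpha$
and $\alpha e^v=\beta$, so it is constant. Let $H$ be the intersection of
all $L\in\cA$ with $\beta\in\cC_L$, or $T$ if there are none. Then $H$
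acts trivially on $X^\beta$, and~\eqref{small} gives
\begin{equation}\label{overlap}
H(\alpha)\subseteq H,\qquad H(\beta)\subseteq H,\qquad v\in\fh.
\end{equation}
In particular there is an inclusion $i:X^\beta\to X^\alpha$. The
polynomials $p\in H_{T/H}^*$ are invariant under translation by $\fh$, so
they satisfy $p\circ\log_\alpha=p\circ\log_\beta$. Hence, over
$U_\alpha\cap U_\beta$, Lemma~\ref{inflation} gives an isomorphism of
$\cO$-algebras
$$\tau_{\alpha\beta}:\ \cH_\alpha(X^\beta)\ \cong\
H_{T/H}^*(X^\beta)\otimes_{H_{T/H}^*}\cO\ \cong\ \cH_\beta(X^\beta).$$
It is the only $\cO$-linear map such that
\begin{equation}\label{tau}
\tau_{\alpha\beta}(y\otimes1)=y\otimes1
\quad\text{for all $y$ inflated from $T/H$.}
\end{equation}

\begin{defn}\label{sheaf}
The sheaf $\cK_T^*(X)$ on $\cC_T$ is glued from the sheaves
$\cH_\alpha(X^\alpha)$ along the maps
$$\phi_{\alpha\beta}=\tau_{\alpha\beta}\circ i^*:
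\cH_\alpha(X^\alpha)\longrightarrow\cH_\beta(X^\beta)
\qquad(r_\beta\le r_\alpha)$$
and their inverses. Its pullbacks and coboundaries are locally those of
equivariant cohomology.
\end{defn}

That this definition makes sense is part of Theorem~\ref{main}, and will
not be used before then.

\begin{remark}
These are the data of~\cite[Section~2.2]{Ro}, with functions on a
translate $\alpha^{-1}U$ regarded as functions on $U$, and with tensor
products taken as sheaves. By~\eqref{small} and~\eqref{overlap} our
covers are adapted in Rosu's sense, and every adapted cover is refined by
one of ours. Rosu writes the translation map using $H(\beta)$ in place of
$H$. Whenever that map is defined it satisfies~\eqref{tau}, because
$H(\beta)\subseteq H$, and so it equals $\tau_{\alpha\beta}$.
\end{remark}

\section{The Chern character isomorphism}

We now construct the charts $CH_\alpha$ and deduce the theorem. Two
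analytic lemmas come first. One sums the Chern character, and the other
passes from sheaves to global sections.

\medskip
\begin{center}{\sc 3.1. Preliminaries}\end{center}
\medskip

Let $\cM$ be a sheaf of $\cO$-modules with finitely generated stalks. We
say that a series of sections \emph{converges} to a section $s$ if, for
every point $z$ and every $N$, it converges absolutely to $s$ in the
finite-dimensional space $\cM_z/\fm_z^N\cM_z$. Krull's theorem makes $s$
unique. As these spaces are finite-dimensional, $\cO$-linear maps
preserve convergent sums, and in a sheaf of algebras such sums multiply
by the Cauchy rule.

\begin{lemma}\label{converge}
Let $(Y,B)$ be a finite $T$-$CW$ pair and $x\in K_T^*(Y,B)$. Then
$\sum_j ch^j(x)\otimes1$ converges to a section $ch_\alpha(x)$ of
$\cH_\alpha(Y,B)$ over $U_\alpha$.
\end{lemma}

\begin{proof}
Even and odd classes are reduced $K_T^0$-classes of $Y/B$ and of its
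suspension, and reduced cohomology is an $H_T^*$-linear retract of
cohomology. We may therefore assume that $B$ is empty and that $x$ is a
vector bundle. Let $n\ge1$ bound its rank. Newton's identities read
$$p_{k+n}=c_1p_{k+n-1}-c_2p_{k+n-2}+\dots+(-1)^{n-1}c_np_k\qquad(k\ge0).$$
So the vectors $w_k=(p_k,\dots,p_{k+n-1})$ satisfy $w_{k+1}=\theta w_k$
for a fixed endomorphism $\theta$ of the finitely generated
$H_T^*$-module $M=H_T^*(Y)^n$. Choose a surjection $\pi:(H_T^*)^m\to M$.
Lift $\theta$ to a polynomial matrix $\Theta$ and $w_0$ to a polynomial
vector $b$, so that $w_k=\pi(\Theta^kb)$. The series
$$\sum_k\frac{\Theta^kb}{k!}=e^\Theta b$$
converges normally on compact subsets of $\ft$, so its Taylor
coefficients at each point converge absolutely. Compose it with
$\log_\alpha$, apply $\pi\otimes1$, and take the first coordinate. The
result is $\sum_k (p_k/k!)\otimes1$.
\end{proof}

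Summing the identities of Fact~\ref{facts}(b) shows that $ch_\alpha$ is a
multiplicative map of cohomology theories. On a character it is
\begin{equation}\label{character}
ch_\alpha(\lambda)=e^{d\lambda\circ\log_\alpha}=\lambda/\lambda(\alpha).
\end{equation}

\begin{lemma}\label{sections}
For a finitely generated $K_T^*$-module $M$, the natural map
$M\otimes_{K_T^*}\Gamma\cO\to\Gamma(M\otimes_{K_T^*}\cO)$ is an
isomorphism. Moreover, $\Gamma\cO$ is faithfully flat over $K_T^*$.
\end{lemma}

\begin{proof}
Take a finite resolution $P_\bullet$ of $M$ by finitely generated
projectives. By Fact~\ref{facts}(c), $P_\bullet\otimes\cO$ resolves
$M\otimes\cO$. Each $P_i\otimes\cO$ is a summand of some $\cO^m$, so it
is acyclic, with global sections $P_i\otimes\Gamma\cO$. The quotient of
an acyclic sheaf by an acyclic subsheaf is acyclic. Starting from the
left, we find that all kernels in the resolution are acyclic, so that
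$P_\bullet\otimes\Gamma\cO$ resolves $\Gamma(M\otimes\cO)$. This gives
the isomorphism and $\operatorname{Tor}_1(M,\Gamma\cO)=0$, hence
flatness. The flatness is faithful because every maximal ideal of $K_T^*$
has a zero on $\cC_T$.
\end{proof}

\medskip
\begin{center}{\sc 3.2. Construction of} $CH_T$\end{center}
\medskip

Fix $\alpha$ and put $Q=T/H(\alpha)$. Characters of $Q$ take the value
$1$ at $\alpha$, so~\eqref{character} shows that $ch_\alpha$ is
$K_Q^*$-linear. This justifies the last arrow in the following
definition.

\begin{defn}
Over $U_\alpha$, let $CH_\alpha$ be the composite
$$K_T^*(X)\otimes_{K_T^*}\cO\to K_T^*(X^\alpha)\otimes_{K_T^*}\cO
\cong K_Q^*(X^\alpha)\otimes_{K_Q^*}\cO\to\cH_\alpha(X^\alpha)$$
of restriction, the isomorphism of Lemma~\ref{inflation}, and
$x\otimes f\mapsto f\cdot ch_\alpha(x)$, where $x$ is inflated to $T$.
\end{defn}

Each of the three arrows is an $\cO$-linear multiplicative map of
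cohomology theories in $X$, and therefore so is $CH_\alpha$.

\begin{remark}
This is Rosu's twisted Chern character. Over $X^\alpha$ a vector bundle
$E$ splits into isotypic parts $E(\mu)$, indexed by the characters $\mu$
of $H(\alpha)$. If $\lambda\in\hat T$ extends $\mu$, then
$\lambda^{-1}E(\mu)$ is a $Q$-bundle, so $E(\mu)$ is sent to
$\lambda\cdot ch_\alpha(\lambda^{-1}E(\mu))$. By~\eqref{character},
$$CH_\alpha(E)=\sum_\mu\mu(\alpha)\,ch_\alpha(E(\mu)).$$
By construction, the Taylor expansion of $ch_\alpha$ at $\alpha$ is the
formal Chern character. So the germ of this sum at $\alpha$ is the one
prescribed in~\cite[Definition~3.4]{Ro}. Both maps extend from bundles by
suspension and linearity.
\end{remark}

\begin{prop}\label{chart}
$CH_\alpha$ is an isomorphism of sheaves on $U_\alpha$.
\end{prop}

\begin{proof}
By Fact~\ref{facts}(a) we may take $X=T/L$ with $L\in\cA$. If
$\alpha\notin\cC_L$, then $X^\alpha$ is empty, and $U_\alpha$ misses
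$\cC_L$ by~\eqref{small}. Both sheaves are then zero, by~\eqref{orbit}.

If $\alpha\in\cC_L$, then $X^\alpha=X$. For $\lambda\in L^\perp$ put
$\ell_\lambda=d\lambda\circ\log_\alpha$, so that
$\lambda=e^{\ell_\lambda}$ on $U_\alpha$. By~\eqref{orbit}, $CH_\alpha$
is a unital map of $\cO$-algebras
$$\cO/(e^{\ell_\lambda}-1:\lambda\in L^\perp)\longrightarrow
\cO/(\ell_\lambda:\lambda\in L^\perp),$$
and it suffices to see that the two ideals agree at each $z\in U_\alpha$.
If $z\in\cC_L$, all $\ell_\lambda$ vanish at $z$ by~\eqref{small}, so
$e^{\ell_\lambda}-1$ is $\ell_\lambda$ times a unit. If $z\notin\cC_L$,
then $e^{\ell_\lambda(z)}\ne1$ for some $\lambda$, and both ideals are
the unit ideal.
\end{proof}

\begin{prop}\label{transition}
If $r_\beta\le r_\alpha$, then
$\phi_{\alpha\beta}\circ CH_\alpha=CH_\beta$ on $U_\alpha\cap U_\beta$.
\end{prop}

\begin{proof}
By naturality both sides factor through restriction to $X^\beta$, so we
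need only prove $\tau_{\alpha\beta}\circ CH_\alpha=CH_\beta$ on
$K_T^*(X^\beta)\otimes_{K_T^*}\cO$. Let $H$ be as in~\eqref{overlap}. By
Lemma~\ref{inflation}, this $\cO$-module is generated by the classes $x$
inflated from $T/H$. Such a class is also inflated from $T/H(\alpha)$ and
from $T/H(\beta)$. Hence $CH_\alpha(x)$ and $CH_\beta(x)$ are the sums of
the series $\sum_j ch^j(x)\otimes1$ in $\cH_\alpha(X^\beta)$ and
$\cH_\beta(X^\beta)$. Every $ch^j(x)$ is inflated from $T/H$, so
by~\eqref{tau} the map $\tau_{\alpha\beta}$ carries the first series to
the second, term by term.
\end{proof}

\begin{thm}[Rosu]\label{main}
Let $T$ be a compact abelian Lie group. Definition~\ref{sheaf} yields a
cohomology theory $\cK_T^*(-)$ on finite $T$-$CW$ complexes, independent
of the choices made, with values in coherent sheaves of $\Z/2$-graded
$\cO$-algebras. Its stalk at $\alpha$ is
$H_T^*(X^\alpha)\otimes_{H_T^*}\cO_{\ft,0}$. The maps $CH_\alpha$ glue to
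an isomorphism $K_T^*(X)\otimes_{K_T^*}\cO\cong\cK_T^*(X)$, and the
induced map
$$CH_T:K_T^*(X)\otimes_{K_T^*}\Gamma\cO\longrightarrow\Gamma\cK_T^*(X)$$
is an isomorphism of multiplicative $T$-equivariant cohomology theories.
\end{thm}

\begin{proof}
Propositions~\ref{chart} and~\ref{transition} give
$\phi_{\alpha\beta}=CH_\beta\circ CH_\alpha^{-1}$. So the
$\phi_{\alpha\beta}$ are invertible and satisfy the cocycle condition.
The sheaf $\cK_T^*(X)$ therefore exists and has the stated stalks, and
the $CH_\alpha$ glue to an isomorphism of $\cO$-algebras onto it from the
coherent sheaf $K_T^*(X)\otimes_{K_T^*}\cO$.

The germ of $CH_\alpha$ at $\alpha$ does not depend on $\cA$, the norm or
the radii. Thus any two choices give sheaves related by an isomorphism
that is the identity on every stalk. Given a map or a pair of complexes,
let $\cA$ contain all the isotropy groups involved. Under $CH_\alpha$ the
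local pullbacks and coboundaries correspond to those of $K$-theory. So
they glue, and the sheaf isomorphism is an isomorphism of cohomology
theories.

Finally, take global sections. By Lemma~\ref{sections} the source becomes
$K_T^*(X)\otimes_{K_T^*}\Gamma\cO$, naturally in the module $K_T^*(X)$,
and this is a cohomology theory because $\Gamma\cO$ is flat.
\end{proof}

\end{document}
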